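# Frobenius Classes at Ramified Characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perverse sheaves on a connected commutative algebraic group over a finite field give rise to a Tannakian category under convolution. For every such group we construct an explicit fiber functor with a Frobenius action. This answers a question of Forey, Fresán and Kowalski, and attaches a Frobenius conjugacy class to every character, ramified or not. Such a functor was known for split tori. The main tool is an exact direct image that commutes with convolution. We also prove a trace formula for the new classes and an equidistribution theorem on cosets of possibly ramified characters.

## 1. Introduction

Let $G$ be a connected commutative algebraic group over a finite field $k$. Katz [Kat], for $G=\mathbb G_m$, and Forey, Fresán and Kowalski [FFK], in general, attach an algebraic group $\mathbf G_M$ to a perverse sheaf $M$ on $G$. It is defined by the Tannakian category $\overline P(G)$ of perverse sheaves modulo negligible objects. It governs the action of Frobenius on the spaces $H^0_c(G,M_\chi)$ as $\chi$ runs over the characters of the groups $G(k_n)$.

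For most $\chi$, the functor $N\mapsto H^0_c(G,N_\chi)$ is a fiber functor on the category generated by $M$, so it defines a Frobenius class in $\mathbf G_M$. This was proved for tori, abelian varieties and $\mathbb G_a$ in [FFK], and for all $G$ by Zurbuchen [Zur]. It fails at the remaining characters, which are called ramified. For example, a curve of genus $g\geq 2$ in its Jacobian defines an object of dimension $2g-2$, but its middle cohomology at $\chi=1$ has dimension $2g$.

On $\mathbb G_m$, Deligne's fiber functor $M\mapsto H^0(\mathbb A^1,j_!M)$ removes this difficulty [Kat, Thm. 3.1]. It is defined on the whole category and carries a Frobenius action, so it gives a class for every character. In the list of questions that closes [FFK], the authors ask for a similar functor on an arbitrary group. Ji constructed one for split tori and raised the question for other groups, such as semiabelian varieties [Ji, Thm. 2.9, Rem. 2.11].

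We give a construction for all groups. It depends on a *frame* of $G$, which plays the role of a tangential base point at the trivial character (Definition 5.2). The following combines Theorems 5.3 and 5.5.

**Theorem.** *A frame of $G$ determines an explicit fiber functor $\omega$ on $\overline P(G)$ with a Frobenius automorphism, compatibly with finite extensions of $k$. Hence it determines a conjugacy class $\Theta_{M,\chi}$ in $\mathbf G_M$ for every $M$ and every $\chi$. If $M$ is pure of weight $w$, then:*

1. *If $\chi$ is weakly unramified for $M$ and $H^0_c(G,M_\chi)$ has the Tannakian dimension of $M$, then $\omega(M_\chi)\cong H^0_c(G,M_\chi)$ as Frobenius modules.*
2. *If $G$ is semiabelian, then $\omega(M_\chi)$ is pure of weight $w$ for every $\chi$.*

In particular, the ordinary zeta function of a subvariety produces elements of its Tannakian group. The following is Corollary 6.3.

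**Theorem.** *Let $A$ be a simple abelian variety over $k=\mathbb F_q$, and let $Y\subseteq A$ be a smooth closed subvariety of dimension $d$. Put $M=\overline{\mathbb Q}_{\ell,Y}[d](d/2)$ and $P_i(T)=\det(1-T\,\mathrm{Fr}\mid H^i(Y))$. For each Frobenius eigenvalue $\alpha$ on $H^1(A)$ there is $g\in\mathbf G_M$ with*
$$\det(1-Tg)=\prod_{i=0}^{2d}P_i\big(q^{-d/2}\alpha^{d-i}T\big)^{(-1)^{d-i}}.$$

The construction uses weights, so it applies to sheaves defined over a finite field, whereas Deligne's functor needs no such hypothesis. On $\mathbb G_m$ it recovers the unitary part of Deligne's Frobenius class (Proposition 6.5). The classes at ramified characters depend on the frame, and some dependence is unavoidable (§6.4).

### 1.1. Statements

#### 1.1.1. Exact direct images

The direct image along a homomorphism commutes with convolution. It need not preserve perverse sheaves or negligible objects, and the usual remedy is to twist by a generic character [GL, KrW]. Theorem 4.3 needs no twist.

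**Theorem.** *Let $S$ be a $k$-simple torus or abelian variety, let $X$ be a connected commutative group, and let $f\colon S\times X\to X$ be the projection. There is a faithful exact tensor functor $f_\sharp\colon\overline P(S\times X)\to\overline P(X)$. It preserves weights and commutes with twists by characters of $X$. If $M$ and $f_!M$ are both perverse and pure of the same weight, then $f_\sharp M=f_!M$.*

#### 1.1.2. Trace formula

Let $G=S$ be as above. A frame then includes a number $a$ of weight one, which is a Frobenius eigenvalue on $H^1(S)$ for an abelian variety and a square root of one for a torus. The following is Theorem 6.2.

**Theorem.** *If $M$ is pure of weight zero and $\chi$ is any character of $S(k_n)$, then*
$$\operatorname{Tr}\Theta_{M,\chi}=\sum_{i,r\in\mathbb Z}(-1)^i a^{-nr}\operatorname{Tr}\big(\mathrm{Fr}_{k_n}\mid \operatorname{gr}_r H^i_c(S,M_\chi)\big).$$

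Without the factors $a^{-nr}$, the right side is the exponential sum attached to $M$ and $\chi$. With them, its absolute value is at most $\dim M$ at every character.

#### 1.1.3. Equidistribution

Theorem 6.6 treats the cosets of the character subgroups singled out by the frame. On each coset, the unitary classes equidistribute on average in a closed subgroup of a maximal compact subgroup of $\mathbf G_M$. This holds even if every character in the coset is ramified.

### 1.2. The construction

Choose a Frobenius eigenvector $v\in H^1(S)$, and deform the trivial character in the direction $v$ over a ring of Laurent series in a variable $s$. Generic vanishing shows that the deformed direct image of a perverse sheaf is perverse. Frobenius gives $s$ weight $-1$, so one weight space of the deformed direct image determines all the others. We define $f_\sharp M$ as the weight space whose weight is that of $M$. After removing the abelian and toric factors of $G$ in this way, we apply the Fourier transform to the unipotent factor.

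Several ingredients have earlier sources. The deforming sheaves are logarithm sheaves [BL], truncated on both sides as in [Bei]. For an abelian variety, $f_\sharp$ is the cohomology of cup product with $v$, as in the derivative complexes of Green and Lazarsfeld [GrL] and the functor of Duflo and Serganova [DS]. The unipotent step is a variant of Deligne's tangential base points [D2]. Three techniques are taken from [Zur]: treating the semiabelian part relative to the unipotent part, testing relative vanishing at one point of each stratum, and the hard Lefschetz argument in Theorem 5.5.

### Notations and Conventions

- The field $k$ has $q$ elements, and $k_n$ is its extension of degree $n$ in $\bar k$. We fix a prime $\ell\nmid q$, put $\Lambda=\overline{\mathbb Q}_\ell$, and identify $\Lambda$ with $\mathbb C$ by an isomorphism $\iota$. Weights are real $\iota$-weights.
- Schemes are separated and of finite type over $k$. A *group* is a smooth connected commutative algebraic group over $k$.
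- The categories $D(X)=D^b_c(X,\Lambda)$ and $\operatorname{Perv}(X)$ consist of objects over $k$. Cohomology is taken over $\bar k$, and $\mathrm{Fr}$ is the geometric Frobenius.
- We write $\widehat G(k_n)$ for the character group of $G(k_n)$. For $\chi\in\widehat G(k_n)$, the object $M_\chi$ on $G_{k_n}$ is the twist of $M$ by the associated character sheaf.
- Tensor functors are symmetric monoidal.

## 2. Preliminaries

### 2.1. Weights

We use the following standard facts; see [D1], [BBD, §5] and [KW].

**(W1)** Every simple perverse sheaf is a twist, by a geometrically constant sheaf of rank one, of a perverse sheaf that is pure of integer weight in the sense of [BBD]; see [Laf] and [D3]. Every perverse sheaf has a weight filtration, and the functors $\operatorname{gr}_w$ are exact. A simple lisse sheaf on a smooth connected scheme is pointwise pure. A Frobenius module $V$ is canonically $\bigoplus_w\operatorname{gr}_wV$.

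**(W2)** Let $M$ be perverse and pure of weight $w$. The weights of ${}^pH^if_!M$ lie in $w+i-\mathbb Z_{\geq0}$, and those of ${}^pH^if_*M$ are at least $w+i$.

**(W3)** Pure perverse sheaves are geometrically semisimple. If $M$ is pure and perverse and $f$ is projective, then over $\bar k$ we have $f_*M\cong\bigoplus_i({}^pH^if_*M)[-i]$ and ${}^pH^{-i}f_*M\cong{}^pH^if_*M$.

### 2.2. Tannakian categories

Let $G$ be a group. A set of characters is *generic* if its complement in $\widehat G(k_n)$ has $O(q^{n(\dim G-1)})$ elements. A character $\chi$ is *weakly unramified* for $M\in\operatorname{Perv}(G)$ if $H^*_c(G,M_\chi)\to H^*(G,M_\chi)$ is an isomorphism and both sides are concentrated in degree zero.

**Theorem 2.1** ([FFK, Chs. 2–3]).

1. *For each $M\in\operatorname{Perv}(G)$ there is an integer $\dim M$ such that a generic $\chi$ is weakly unramified and satisfies $\dim H^0_c(G,M_\chi)=\dim M$.*
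2. *The objects with $\dim M=0$, called negligible, form a Serre subcategory. The quotient $\overline P(G)$ is the heart of the quotient $\overline D(G)$ of $D(G)$ by the complexes with negligible perverse cohomology.*
3. *The convolutions $*_!$ and $*_*$ descend to $\overline D(G)$, where the natural map identifies them. The resulting product $*$ is $t$-exact and makes $\overline P(G)$ a neutral Tannakian category with dimension function $\dim$.*

We call a character with the two properties in (1) *good* for $M$. If $M$ is pure and $\chi$ is good, then $H^0_c(G,M_\chi)$ is pure of the same weight by (W2). We write $\langle M\rangle\subseteq\overline P(G)$ for the Tannakian subcategory generated by $M$, and $\mathbf G_M$ for its group.

**Lemma 2.2.** *The functor $\operatorname{gr}=\bigoplus_w\operatorname{gr}_w$ induces an exact tensor endofunctor of $\overline P(G)$.*

*Proof.* It is exact and preserves negligible objects. Let $M$ and $N$ be pure of weights $w$ and $w'$. Then $M*N$ is represented by the image of ${}^pH^0(M*_!N)\to{}^pH^0(M*_*N)$, which is pure of weight $w+w'$ by (W2). Since $*$ is exact, the product of two weight filtrations is therefore the weight filtration of the product. ∎

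**Lemma 2.3.** *An isogeny $\varphi\colon G\to G'$ induces an exact tensor functor $\varphi_*\colon\overline P(G)\to\overline P(G')$ that preserves dimensions and weights.*

*Proof.* The functor $\varphi_*$ is $t$-exact, preserves weights and commutes with convolution. We have $H^*_c(G',(\varphi_*M)_\chi)=H^*_c(G,M_{\varphi^*\chi})$. The maps $\varphi^*\colon\widehat{G'}(k_n)\to\widehat G(k_n)$ have bounded fibers, so the preimage of a generic set is generic. Thus $\dim\varphi_*M=\dim M$. ∎

### 2.3. Directions

From now on, $S$ is a nonzero torus or abelian variety. Put $e=2$ for a torus and $e=1$ for an abelian variety. Then $H^1(S,\Lambda)=\operatorname{Hom}_{\mathbb Z_\ell}(T_\ell S,\Lambda)$ is pure of weight $e$.

**Definition 2.4.** A *direction* on $S$ is a pair $(v,a)\in H^1(S,\Lambda)\times\Lambda^\times$ such that $\mathrm{Fr}\,v=a^ev$, and such that $v$ is nonzero on $T_\ell B$ for every nonzero smooth connected subgroup $B\subseteq S_{\bar k}$.

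The number $a$ is an $\ell$-adic unit of weight one. Over $k_n$ we use the direction $(v,a^n)$.

**Lemma 2.5.** *If $S$ is $k$-simple, then every Frobenius eigenvector $v\neq0$ belongs to a direction.*

*Proof.* Let $B$ be the sum of all smooth connected subgroups on whose Tate module $v$ vanishes. Then $v$ vanishes on $T_\ell B$, so $B\neq S_{\bar k}$. Since $v$ is an eigenvector, $B$ is stable under Frobenius. Hence $B$ is defined over $k$, and $B=0$. ∎

A split torus also has directions: take $a^2=q$, and take $v$ with $\mathbb Q$-linearly independent coordinates in the basis of Kummer classes.

### 2.4. Logarithm sheaves

Fix a direction. The origin of $S$ gives a surjection $\pi_1(S,0)\to T_\ell S\rtimes\operatorname{Gal}(\bar k/k)$. Let $\gamma\in T_\ell S$ act on $\Lambda((s))$ as multiplication by
$$\rho(\gamma)=\exp\big(v(\gamma)s^e\big).$$
Let $\mathrm{Fr}$ act by the substitution $s\mapsto a^{-1}s$. These actions are compatible because $v(\mathrm{Fr}\,\gamma)=a^{-e}v(\gamma)$. For integers $b<c$ we obtain a lisse sheaf on $S$,
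$$\mathcal L^{b,c}=s^b\Lambda[[s]]/s^c\Lambda[[s]].$$

Write $\langle r\rangle$ for the twist that multiplies Frobenius by $a^{-r}$. It lowers weights by $r$. The powers of $s$ filter $\mathcal L^{b,c}$ with graded pieces $\Lambda\langle r\rangle$, for $b\leq r<c$. Multiplication by $s$ gives $\mathcal L^{b,c}\langle1\rangle\cong\mathcal L^{b+1,c+1}$. If $m$ is the group law of $S$, multiplication of series gives a morphism
$$\mathcal L^{b,c}\boxtimes\mathcal L^{b,c}\longrightarrow m^*\mathcal L^{2b,b+c}.\tag{2.1}$$
The constant term pairing identifies the dual of $\mathcal L^{b,c}$ with the sheaf $\mathcal L^{1-c,1-b}$ for the direction $(-v,a)$.

**Definition 2.6.** Let $X$ be a scheme, $f\colon S\times X\to X$ the projection, and $C\in D(S\times X)$. Put
$$\Phi^i_w(C)=\operatorname{gr}_w\,{}^pH^if_!(C\otimes\mathcal L^{b,c})\in\operatorname{Perv}(X),\qquad b\ll0\ll c.$$

To see that this is well defined, let $\kappa$ bound the absolute values of the weights of ${}^pH^*f_!C$. The graded piece $\Lambda\langle r\rangle$ contributes nothing in weight $w$ unless $|w+r|\leq\kappa$. Hence the maps $\mathcal L^{b,c+1}\to\mathcal L^{b,c}\to\mathcal L^{b-1,c}$ induce isomorphisms once $b\leq-w-\kappa$ and $c>-w+\kappa$. This range is uniform for $w$ in a bounded set.

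The $\Phi^i_w$ form a cohomological functor. They commute with finite extensions of $k$.

## 3. Vanishing theorems

We show that $\Phi^i_w$ vanishes on perverse sheaves for $i\neq0$. We start with $X=\operatorname{Spec}k$, where $\Phi^i_w(C)$ is a Frobenius module.

### 3.1. The Mellin transform along a direction

Let $C\in D(S)$. Choose a model of $C$ over the ring of integers $\mathcal O$ of a large finite extension of $\mathbb Q_\ell$. Put $s=\ell^Nt$, with $N$ so large that $\ell^{Ne}v(T_\ell S)\subseteq\ell^2\mathcal O$. Then $\rho$ is a continuous character with values in $R^\times$, where $R=\mathcal O[[t]]$.

The complex $P_R(C)=R\Gamma_c(S_{\bar k},C\otimes\rho)$ is perfect over $R$. Its formation commutes with passage to quotients of $R$, and it takes $*_!$ to the derived tensor product; see [GL, §3 and App. A], [Wei] and [EK, §4]. We put
$$P(C)=P_R(C)\otimes^L_R\Lambda[[s]],\qquad \mathbb H^i(C)=H^i(P(C))[1/s].$$

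**Lemma 3.1.** *For every $w\in\mathbb R$ there is a natural isomorphism*
$$\bigoplus_{w\leq u<w+1}\Phi^i_u(C)\otimes_\Lambda\Lambda((s))\xrightarrow{\ \sim\ }\mathbb H^i(C).$$

*Proof.* Put $H^{b,c}=H^i_c(S,C\otimes\mathcal L^{b,c})$. Since $P(C)$ is perfect over a complete discrete valuation ring,
$$\mathbb H^i(C)=\varinjlim_{b\to-\infty}\ \varprojlim_{c\to\infty}H^{b,c}.$$
Let $\kappa$ be as in §2.4. The weights of $H^{b,c}$ lie in a fixed finite union of cosets of $\mathbb Z$ and are at most $\kappa-b$. The inverse limit over $c$ is therefore the product, over these weights $u$, of the spaces $\varprojlim_c\operatorname{gr}_uH^{b,c}$. The factor of index $u$ equals $\Phi^i_u(C)$ whenever $u\leq-\kappa-b$.

Passing to the direct limit identifies $\mathbb H^i(C)$ with the space of families $x_u\in\Phi^i_u(C)$ that vanish for large $u$. Multiplication by $s$ is a bijection $\Phi^i_u(C)\to\Phi^i_{u-1}(C)$, and the lemma follows. ∎

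**Corollary 3.2.** *Let $C,C'\in D(S)$. Suppose that the weights of $H^*_c(S,C)$ lie in $w+\mathbb Z$ and those of $H^*_c(S,C')$ lie in $w'+\mathbb Z$. Suppose also that $\Phi^i_w(C)=\Phi^i_{w'}(C')=0$ for $i\neq0$. Then (2.1) induces an isomorphism*
$$\Phi^0_w(C)\otimes\Phi^0_{w'}(C')\xrightarrow{\ \sim\ }\Phi^0_{w+w'}(C*_!C').$$

*Proof.* For each of the three complexes, the sum in Lemma 3.1 has a single term. After tensoring with $\Lambda((s))$, the map becomes the Künneth map
$$\mathbb H^0(C)\otimes_{\Lambda((s))}\mathbb H^0(C')\to\mathbb H^0(C*_!C').$$
This is an isomorphism because $\mathbb H^i(C)=\mathbb H^i(C')=0$ for $i\neq0$. ∎

### 3.2. Absolute vanishing

We need generic vanishing for all continuous characters, not only those of finite order. For tori, the next theorem is due to Gabber and Loeser [GL, Thm. 4.1.1′], with their resolution hypothesis removed in [FFK, Ch. 2]. For abelian varieties it is the Vanishing Theorem of Weissauer [Wei].

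**Theorem 3.3.** *Let $M\in\operatorname{Perv}(S)$. There are finitely many nonzero smooth connected subgroups $B_j\subseteq S_{\bar k}$, and characters $\chi_j$ of $T_\ell B_j$, with the following property. If a continuous character $\chi$ of $T_\ell S$ satisfies $\chi|_{T_\ell B_j}\neq\chi_j$ for all $j$, then $H^i_c(S,M\otimes\chi)=0$ for $i\neq0$.*

**Proposition 3.4.** *If $M\in\operatorname{Perv}(S)$, then $\Phi^i_w(M)=0$ for all $w$ and all $i\neq0$.*

*Proof.* Let $t_0$ lie in the maximal ideal of $\mathcal O$. The specialization of $\rho$ at $t=t_0$ is $\gamma\mapsto\exp(v(\gamma)\ell^{Ne}t_0^e)$. The exponential is injective on $\ell^2\mathcal O$, and $v$ is nonzero on $T_\ell B_j$. So the restriction of this character to $T_\ell B_j$ determines $t_0^e$.

Theorem 3.3 therefore applies for all but finitely many $t_0$. At such a point, the fiber of $P_R(M)[1/\ell]$ is concentrated in degree zero. By semicontinuity, so is the generic fiber. Thus $\mathbb H^i(M)=0$ for $i\neq0$, and Lemma 3.1 gives the claim. ∎

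### 3.3. Relative vanishing

**Theorem 3.5.** *Let $X$ be a scheme and $M\in\operatorname{Perv}(S\times X)$. Then $\Phi^i_w(M)=0$ for all $w$ and all $i\neq0$.*

*Proof.* We first treat $i>0$. Stratify $X$ by smooth connected subschemes $j_Y\colon Y\to X$ on which the cohomology sheaves of $f_!M$ are lisse. Refine the stratification so that the support of each $\mathcal H^j(M)$ has constant fiber dimension over each stratum. The support condition for $M$ then gives
$$M_y:=M|_{S\times y}\in{}^pD^{\leq-\dim Y}\quad\text{for every closed point }y\in Y.\tag{3.1}$$

Put $\mathcal F^j_Y=\mathcal H^j(f_!(M\otimes\mathcal L^{b,c}))|_Y$. The filtration of $\mathcal L^{b,c}$ shows that this sheaf is lisse. Its simple constituents have the form $\mathcal E\langle r\rangle$, where $\mathcal E$ is one of the finitely many constituents of $\mathcal H^j(f_!M)|_Y$. Hence there is a constant $\lambda$, independent of $b$ and $c$, with the following property. If a constituent $\mathcal G$ of $\mathcal F^j_Y$ has pointwise weight $u$, then all weights of ${}^pH^*(j_{Y!}\mathcal G)$ lie in $[u-\lambda,u+\lambda]$.

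The complex $f_!(M\otimes\mathcal L^{b,c})$ is an iterated extension of the complexes $j_{Y!}\mathcal F^j_Y[-j]$. It suffices to show that $\operatorname{gr}_w{}^pH^i$ kills each of them when $b\ll0\ll c$. For $j\leq-\dim Y$ this holds because the complex lies in ${}^pD^{\leq0}$.

Suppose $j>-\dim Y$, and fix a closed point $y\in Y$. The stalk of $\mathcal F^j_Y$ at $y$ is $H^j_c(S,M_y\otimes\mathcal L^{b,c})$. Apply Proposition 3.4, over the residue field of $y$, to the perverse cohomology sheaves of $M_y$. By (3.1) we get $\Phi^j_u(M_y)=0$ for every $u$. So for $b\ll0\ll c$, the stalk has no weight in $[w-\lambda,w+\lambda]$. The constituents of $\mathcal F^j_Y$ are pointwise pure, so none of them has weight in this interval. By the choice of $\lambda$, we obtain $\operatorname{gr}_w{}^pH^*(j_{Y!}\mathcal F^j_Y)=0$.

Now let $i<0$. If $S$ is a torus, then $f$ is affine, and $f_!$ is left $t$-exact by Artin's theorem. If $S$ is an abelian variety, then $f_!$ commutes with Verdier duality $\mathbb D$. The dual of $\Phi^i_w(M)$ is then $\Phi^{-i}_{-w}(\mathbb DM)$ for the direction $(-v,a)$, which vanishes by the first part. ∎

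We write $\Phi_w=\Phi^0_w$ from now on.

**Corollary 3.6.** *The functor $\Phi_w$ is exact on perverse sheaves, and $\Phi^i_w(C)=\Phi_w({}^pH^iC)$. For perverse $M$ we have, in the Grothendieck group of $\operatorname{Perv}(X)$,*
$$[\Phi_wM]=\sum_{i,r\in\mathbb Z}(-1)^i\big[(\operatorname{gr}_{w+r}{}^pH^if_!M)\langle r\rangle\big].\tag{3.2}$$

*Proof.* The first two claims follow from Theorem 3.5. The filtration of $\mathcal L^{b,c}$ shows that the right side of (3.2) equals $\sum_i(-1)^i[\Phi^i_wM]$. ∎

## 4. Exact direct images

In this section $X$ is a group and $G=S\times X$. We write $f\colon G\to X$ and $g\colon G\to S$ for the projections.

### 4.1. Dimension

**Lemma 4.1.** *Let $M\in\operatorname{Perv}(G)$ be pure of weight $u$. If $u-w\in\mathbb Z$, then $\dim\Phi_wM=\dim M$. Otherwise $\Phi_wM=0$.*

*Proof.* By (W2) and (3.2), it suffices to prove
$$\dim M=\sum_i(-1)^i\dim{}^pH^if_!M.$$
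A finite intersection of generic sets is nonempty. So we can choose a character $(\chi,\eta)$ of $S\times X$ that is good for $M$, with $\eta$ good for all ${}^pH^if_!M$. The two sides are then the compactly supported Euler characteristics of $(g_!M_\eta)_\chi$ and of $g_!M_\eta$ on $S$.

These agree by Deligne's theorem on Euler characteristics [Ill]. Indeed, they differ by a lisse twist of rank one, and either $S$ is proper or the twist has order prime to the characteristic. ∎

Simple perverse sheaves are pure, so $\Phi_w$ preserves negligible objects. It therefore induces an exact functor $\overline P(G)\to\overline P(X)$.

### 4.2. Convolution product

Let $M,N\in\operatorname{Perv}(G)$. Since $f_!$ commutes with $*_!$, the map (2.1) gives
$$f_!(M\otimes\mathcal L^{b,c})*_!f_!(N\otimes\mathcal L^{b,c})\longrightarrow f_!\big((M*_!N)\otimes\mathcal L^{2b,b+c}\big).\tag{4.1}$$
Convolution on $\overline D(X)$ is $t$-exact, so there are natural maps
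$${}^pH^0A*{}^pH^0B={}^pH^0({}^p\tau_{\leq0}A*{}^p\tau_{\leq0}B)\longrightarrow{}^pH^0(A*B).$$
Take $b\ll0$ and $b+c\gg0$. Apply ${}^pH^0$ to (4.1), and then apply the tensor functor $\operatorname{gr}$ of Lemma 2.2. By Corollary 3.6 we obtain a morphism in $\overline P(X)$,
$$\mu\colon\Phi_wM*\Phi_{w'}N\longrightarrow\Phi_{w+w'}(M*N).$$
It is natural and independent of $b$ and $c$. We have $\Phi_0(\delta_0)=\delta_0$ for the unit objects. The maps $\mu$ are associative, commutative and unital because multiplication in $\Lambda((s))$ is.

**Proposition 4.2.** *If $M$ and $N$ are pure of weights $w$ and $w'$, then $\mu$ is an isomorphism.*

*Proof.* Fix $b$ and $c$. The definition of $\mu$ involves finitely many complexes on $X$: the terms of (4.1), their truncations, the subquotients of the weight filtrations, and convolutions of these. Choose a character $\eta$ of $X$ that is good for all their simple perverse constituents.

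Consider $h=R\Gamma_c(X,(-)_\eta)$ on the triangulated category generated by these constituents. It is $t$-exact and commutes with $\operatorname{gr}_u$ on perverse sheaves. It kills a perverse sheaf exactly when that sheaf is negligible. So $h(\mu)$ is defined, and it suffices to show that $h(\mu)$ is an isomorphism.

Put $C=g_!M_\eta$ and $C'=g_!N_\eta$. The projection formula gives
$$h\big(f_!(M\otimes\mathcal L^{b,c})\big)=R\Gamma_c(S,C\otimes\mathcal L^{b,c}).$$
We may also require $\eta$ to be good for the constituents of $f_!M$, $f_!N$ and $f_!(M*_!N)$, so that $b$ and $c$ remain in the stable range. Then $\Phi^i_w(C)=h(\Phi^i_wM)$, which vanishes for $i\neq0$ by Theorem 3.5. The same holds for $C'$.

By the Künneth formula on $X$, the map $h(\mu)$ is the map of Corollary 3.2 for $C$ and $C'$. The hypothesis on weights holds by (W2). Hence $h(\mu)$ is an isomorphism. ∎

**Theorem 4.3.** *For any direction on $S$, the formula*
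$$f_\sharp M=\bigoplus_w\Phi_w(\operatorname{gr}_wM)$$
*defines a faithful exact tensor functor $\overline P(S\times X)\to\overline P(X)$. It preserves dimensions and weights. It commutes with finite extensions of $k$ and with twists by characters of $X$. If $M$ and $f_!M$ are perverse and pure of the same weight, then $f_\sharp M=f_!M$.*

*Proof.* Exactness follows from (W1) and Corollary 3.6. The functor preserves dimensions by Lemma 4.1, so it is faithful. Lemma 2.2 and Proposition 4.2 give the tensor structure. The statements on weights, extensions and twists follow from the definition and the projection formula. In the last statement, only the graded piece $\Lambda\langle0\rangle$ of $\mathcal L^{b,c}$ contributes in the weight of $M$. ∎

In particular, $\mathbf G_{f_\sharp M}$ is a closed subgroup of $\mathbf G_M$, well defined up to conjugacy.

### 4.3. Relation to the usual direct image

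**Proposition 4.4.** *Let $M\in\operatorname{Perv}(G)$ be pure of weight $w$, and put $M^i={}^pH^if_!M$.*

1. *If $S$ is an abelian variety, then $f_\sharp M$ is the middle cohomology of*
$$M^{-1}\langle-1\rangle\xrightarrow{\ v\cup\ }M^0\xrightarrow{\ v\cup\ }M^1\langle1\rangle.$$
2. *If $S$ is a torus, there is a natural injection of perverse sheaves $\operatorname{gr}_wM^0\hookrightarrow f_\sharp M$.*

*Proof.* The filtration by powers of $s$ gives a spectral sequence converging to $\Phi^*_w(M)$. In filtration degree $r$ and total degree $i$, its first page is $(\operatorname{gr}_{w+r}M^i)\langle r\rangle$. The differential $d_j$ maps the position $(r,i)$ to $(r+j,i+1)$.

In case (1), $M^i$ is pure of weight $w+i$, so only the positions with $r=i$ occur. The extension between consecutive graded pieces of $\mathcal L^{b,c}$ has class $v$. Thus $d_1$ is cup product with $v$ up to sign, and the later differentials vanish.

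In case (2), only positions with $i\geq0$ and $r\leq i$ occur, by Artin's theorem and (W2). The sheaf $\mathcal L^{b,c}$ is the direct sum of its parts spanned by even and odd powers of $s$, so $d_1=0$. Hence no nonzero differential enters or leaves $(0,0)$. There is no term of total degree zero with $r>0$, so the term at $(0,0)$ is a subobject of $\Phi_wM$. ∎

## 5. Fiber functors

### 5.1. Unipotent groups

Let $U$ be a unipotent group of dimension $d$. Fix a smooth model $U^*$ of its Serre dual, together with the universal character sheaf $\mathcal P$ on $U\times U^*$. Put
$$\mathrm{FT}(C)=\mathrm{pr}_{2!}(\mathrm{pr}_1^*C\otimes\mathcal P).$$
By [Sai], the functor $\mathrm{FT}[d]$ is $t$-exact, and $\mathrm{FT}$ takes $*_!$ to $\otimes$. Moreover $U^*(k_n)=\widehat U(k_n)$, and the stalk of $\mathrm{FT}(C)$ at $\eta$ is $R\Gamma_c(U,C_\eta)$.

Choose regular parameters $x_1,\dots,x_d$ at the origin of $U^*$. Let $\Omega$ be the field of Hahn series over $\bar k$ with exponents in the lexicographically ordered group $\mathbb Q^d$. This field is algebraically closed and contains $\bar k[[x_1,\dots,x_d]]$. It defines a geometric generic point of $U^*$. The group $\operatorname{Gal}(\bar k/k)$ acts on the coefficients of Hahn series and fixes the function field $k(U^*)$. It therefore acts on
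$$\omega_U(M)=\mathcal H^0(\mathrm{FT}(M))_\Omega.$$

**Lemma 5.1.** *The functor $\omega_U$ is a fiber functor on $\overline P(U)$, and Frobenius is a tensor automorphism of it. For perverse $M$ there is a natural Frobenius-equivariant injection $H^0_c(U,M)\hookrightarrow\omega_U(M)$.*

*Proof.* On a dense open subset $j\colon V\to U^*$, the complex $\mathrm{FT}(M)$ is a lisse sheaf in degree zero, of rank $\dim M$. This gives the first claim.

The sheaf $\mathcal F=\mathcal H^0(\mathrm{FT}(M))$ is the cohomology in degree $-d$ of a perverse sheaf on a smooth variety of dimension $d$. The cosupport condition shows that it injects into $R^0j_*j^*\mathcal F$. The strict henselization of $U^*$ at the origin is irreducible, so the stalk $\mathcal F_0=H^0_c(U,M)$ injects into $\mathcal F_\Omega$. This map commutes with Frobenius because the embedding of the strictly henselian local ring in $\Omega$ does. ∎

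For $U=0$, the functor $\omega_U$ takes the underlying Frobenius module.

### 5.2. General groups

**Definition 5.2.** A *frame* of a group $G$ consists of:

1. an isogeny $\varphi\colon G\to S_1\times\dots\times S_r\times U$, where $U$ is unipotent and each $S_j$ is an abelian variety or a torus, with the abelian varieties listed first;
2. a direction on each $S_j$;
3. the data $(U^*,\mathcal P,x_1,\dots,x_d)$ of §5.1.

Frames exist. Over a finite field, every group has an isogeny to the product of an abelian variety, a torus and a unipotent group [Bri, §§5.3, 5.5]. The first two factors are isogenous to products of $k$-simple groups, to which Lemma 2.5 applies.

Let $f_j$ be the projection that forgets the first factor of $S_j\times\dots\times S_r\times U$. Define
$$\omega=\omega_U\circ f_{r\sharp}\circ\dots\circ f_{1\sharp}\circ\varphi_*.$$
For $\chi\in\widehat G(k_n)$, put $\omega_\chi(M)=\omega(M_\chi)$, where $\omega$ is formed over $k_n$.

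**Theorem 5.3.** *For every $\chi\in\widehat G(k_n)$, the functor $\omega_\chi$ is a fiber functor on $\overline P(G)$, and $\mathrm{Fr}_{k_n}$ is a tensor automorphism of it. Composing $\chi$ with the norm from $k_{nm}$ leaves the functor unchanged and replaces Frobenius by its $m$-th power. If $G$ is semiabelian and $M$ is pure of weight $w$, then $\omega_\chi(M)$ is pure of weight $w$.*

*Proof.* Extension of the base field and twisting by $\chi$ are faithful exact tensor functors. So are the factors of $\omega$, by Lemma 2.3, Theorem 4.3 and Lemma 5.1. Each factor commutes with extension of the base field. If $G$ is semiabelian, then $U=0$ and each factor preserves weights. ∎

**Remark 5.4.** For a continuous representation $V$ of $\operatorname{Gal}(\bar k/k)$ we have $\omega(V\otimes\delta_0)=V$, by (W1). It follows that $\omega$ is also functorial for morphisms over $\bar k$. Indeed, take $V=\operatorname{Hom}(M_{\bar k},N_{\bar k})$. The evaluation map $V\otimes M\to N$ is defined over $k$, so it gives a map $V\otimes\omega(M)\to\omega(N)$.

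### 5.3. Comparison

**Theorem 5.5.** *Let $M\in\operatorname{Perv}(G)$ be pure, and let $\chi$ be good for $M$. There is a natural isomorphism of Frobenius modules $H^0_c(G,M_\chi)\cong\omega_\chi(M)$.*

*Proof.* Let $w$ be the weight of $M$. After extending $k$ and replacing $M$ by $\varphi_*(M_\chi)$, we may assume that $\chi=1$ and that $\varphi$ is the identity. Both sides have dimension $\dim M$, so it suffices to construct a natural equivariant injection. We treat the factors in order.

*Abelian factors.* Let $f\colon A\times X\to X$ be the projection, and suppose that $H^*_c(A\times X,M)$ is concentrated in degree zero. Put $M^i={}^pH^if_*M$. By the decomposition in (W3), $H^*_c(X,M^i)$ is concentrated in degree $-i$. Since $M^i\cong M^{-i}$ over $\bar k$, it is also concentrated in degree $i$. Hence it vanishes for $i\neq0$.

The sheaves $M^{\pm1}$ are geometrically semisimple, so their subquotients have no compactly supported cohomology either. Proposition 4.4(1) and the perverse Leray spectral sequence now give equivariant isomorphisms
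$$H^*_c(X,f_\sharp M)\cong H^*_c(X,M^0)\cong H^*_c(A\times X,M).$$
Repeating this step, we may assume that $G$ is affine. The space $H^0_c(G,M)$ is unchanged, so it is still pure of weight $w$.

*Toric factors.* Let $f\colon T\times X\to X$ be the projection, with $X$ affine, and let $N$ be any perverse sheaf on $T\times X$ that is pure of weight $w$. Put $N^0={}^pH^0f_!N$. By Artin's theorem, $H^0_c(X,-)$ is left exact on perverse sheaves, and $H^0_c(T\times X,N)=H^0_c(X,N^0)$. Since $N^0$ has weights at most $w$, there is an exact sequence
$$0\to H^0_c(X,W_{<w}N^0)\to H^0_c(X,N^0)\to H^0_c(X,\operatorname{gr}_wN^0).$$
Its first term has weights less than $w$. By Proposition 4.4(2), we obtain an injection
$$\operatorname{gr}_wH^0_c(T\times X,N)\hookrightarrow\operatorname{gr}_wH^0_c(X,f_\sharp N).$$

*The unipotent factor.* The previous steps embed $H^0_c(G,M)$ in $H^0_c(U,f_{r\sharp}\cdots f_{1\sharp}M)$. By Lemma 5.1, this space embeds in $\omega(M)$. ∎

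## 6. Frobenius conjugacy classes

### 6.1. Definition

Any two fiber functors on $\langle M\rangle$ are isomorphic, and the isomorphism is unique up to $\mathbf G_M(\Lambda)$.

**Definition 6.1.** For $\chi\in\widehat G(k_n)$, let $\Theta_{M,\chi}$ be the conjugacy class in $\mathbf G_M$ of the automorphism $\mathrm{Fr}_{k_n}$ of $\omega_\chi$.

Suppose that $\chi$ is good for every simple perverse sheaf in $\langle M\rangle$, and that $H^0_c(G,(-)_\chi)$ is a fiber functor on $\langle M\rangle$. This holds at the unramified characters of [Zur]. By Theorem 5.5, the usual Frobenius class and $\Theta_{M,\chi}$ have the same trace in every irreducible representation. Their semisimple parts are therefore conjugate.

Now let $M$ be pure of weight zero, and let $K\subseteq\mathbf G_M(\mathbb C)$ be a maximal compact subgroup. The semisimple part of $\Theta_{M,\chi}$ is a commuting product of an element with eigenvalues of modulus one and an element with positive eigenvalues. The first factor determines a conjugacy class $\theta_{M,\chi}$ in $K$, which we call the *unitary class*. If $G$ is semiabelian, the second factor is trivial by Theorem 5.3.

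### 6.2. Trace formula

Let $G=S$ be a torus or an abelian variety with a direction $(v,a)$, which we regard as a frame.

**Theorem 6.2.** *Let $M\in\operatorname{Perv}(S)$ be pure of weight zero, and let $\chi\in\widehat S(k_n)$. Then*
$$\det(1-T\Theta_{M,\chi})=\prod_{i,r\in\mathbb Z}\det\big(1-a^{-nr}T\,\mathrm{Fr}_{k_n}\mid\operatorname{gr}_rH^i_c(S,M_\chi)\big)^{(-1)^i}.$$
*In particular, the right side is a polynomial of degree $\dim M$ whose roots lie on the unit circle.*

*Proof.* Apply (3.2) to $M_\chi$, with $X=\operatorname{Spec}k_n$ and $w=0$. The last assertion follows from Theorem 5.3. ∎

**Corollary 6.3.** *Let $A$ be a $k$-simple abelian variety, and let $Y\subseteq A$ be smooth and closed of dimension $d$. Put $M=\Lambda_Y[d](d/2)$ and $P_i(T)=\det(1-T\,\mathrm{Fr}\mid H^i(Y))$. For every Frobenius eigenvalue $\alpha$ on $H^1(A)$ there is a direction for which*
$$\det(1-T\Theta_{M,1})=\prod_iP_i\big(q^{-d/2}\alpha^{d-i}T\big)^{(-1)^{d-i}}.$$

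*Proof.* Lemma 2.5 gives a direction $(v,\alpha)$. The space $H^{i-d}(A,M)=H^i(Y)(d/2)$ is pure of weight $i-d$. Now apply Theorem 6.2. ∎

**Example 6.4.** For a curve in a simple Jacobian, the formula removes the pair $\alpha,\ q/\alpha$ from the eigenvalues on $H^1$. This leaves the required $2g-2$ eigenvalues.

Let $Y$ be the Fano surface of a smooth cubic threefold in odd characteristic, and suppose its Albanese variety is $k$-simple. Then $H^1(Y)$ has dimension $10$, and $H^2(Y)=\bigwedge^2H^1(Y)$. Write the eigenvalues on $H^1$ as $\sqrt q\,u_i^{\pm1}$ for $1\leq i\leq5$, with $\alpha=\sqrt q\,u_5$. All terms involving $u_5$ cancel, and $\Theta_{M,1}$ has eigenvalues
$$1,\ 1,\ 1,\qquad u_i^{\pm1}u_j^{\pm1}\quad(1\leq i<j\leq4).$$
These are the weights of the $27$-dimensional representation of $\mathrm{Sp}_8$, which is the restriction of a minuscule representation of $E_6$. This agrees with Krämer's theorem that the Tannakian group over $\mathbb C$ has type $E_6$ [Kr].

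**Proposition 6.5.** *Let $G=\mathbb G_m$ and $a=\sqrt q>0$. Let $M$ be semisimple and pure of weight zero. For every $\chi$, the class $\theta_{M,\chi}$ is the unitary class defined by Deligne's fiber functor.*

*Proof.* Let $N$ be a simple perverse sheaf in $\langle M\rangle$. By Theorem 6.2, the eigenvalues of $\theta_{M,\chi}$ on $N$ are obtained from the virtual Frobenius module $R\Gamma_c(\mathbb G_m,N_\chi)$ by the substitution $\beta\mapsto\beta/|\beta|$.

Deligne's functor differs from this virtual module by the inertia cohomology $R\Gamma(I_\infty,N_\chi)$. Each unipotent Jordan block at infinity contributes two eigenvalues, in consecutive degrees, whose ratio is a power of $q$. They cancel after the substitution. So the two unitary classes have the same trace in every irreducible representation. ∎

### 6.3. Equidistribution

Fix a frame of a group $G$ and an integer $0\leq j\leq r$. Let $\pi\colon G\to G'=S_{j+1}\times\dots\times S_r\times U$ be the resulting quotient.

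**Theorem 6.6.** *Let $M\in\operatorname{Perv}(G)$ be pure of weight zero, and let $\chi_0\in\widehat G(k)$. There is a closed subgroup $K'\subseteq K$ such that every continuous class function $F$ on $K$ satisfies*
$$\lim_{L\to\infty}\frac1L\sum_{n=1}^L\frac1{|G'(k_n)|}\sum_{\eta\in\widehat{G'}(k_n)}F(\theta_{M,\chi_0\pi^*\eta})=\int_{K'}F(g)\,dg,$$
*where $dg$ is the Haar probability measure.*

*Proof.* Put $\pi_\sharp=f_{j\sharp}\cdots f_{1\sharp}\varphi_*$ and $N=\pi_\sharp(M_{\chi_0})$. The group $G'$ inherits a frame, with fiber functors $\omega'_\eta$. Theorem 4.3 gives
$$\omega_{\chi_0\pi^*\eta}=\omega'_\eta\circ\pi_\sharp\circ(-)_{\chi_0}.$$
So the closed immersion $\mathbf G_N\to\mathbf G_M$ sends $\Theta_{N,\eta}$ to $\Theta_{M,\chi_0\pi^*\eta}$. Let $K'$ be a maximal compact subgroup of $\mathbf G_N(\mathbb C)$, conjugated into $K$. It suffices to show that the classes $\theta_{N,\eta}$ equidistribute on average in $K'$.

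A nontrivial irreducible representation of $K'$ corresponds to a simple perverse sheaf $N'\not\cong\delta_0$ in $\langle N\rangle$, pure of weight zero. The trace of $\theta_{N,\eta}$ in this representation is bounded by $\dim N'$. For generic $\eta$ it equals the exponential sum $\sum_x\eta(x)t_{N'}(x)$, by Theorem 5.5.

By [FFK, Ch. 4], these sums are distributed on average like the trace of a Haar-random element of a maximal compact subgroup of $\mathbf G_{N'}$. That trace has mean zero. The theorem follows from Weyl's criterion. ∎

### 6.4. Dependence on the frame

A choice is needed already for $\mathbb G_a$. Let $\psi$ be a nontrivial character of $k^\times$, and let $M$ be the Kummer sheaf of $\psi$, extended by zero and shifted to be perverse. Then $\dim M=1$. Pullback by $x\mapsto cx$ twists $M$ by the constant $\psi(c)$. Consider any fiber functor with a Frobenius action that is the usual one on constant objects. If $\psi(c)\neq1$, it assigns different eigenvalues to $M$ and to this pullback. So no such functor is invariant under the automorphisms of $\mathbb G_a$.

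The eigenvalue condition in Definition 2.4 is also forced, if the trace formula of §1.1.2 is to hold. The constant perverse sheaf on $S$, twisted to have weight zero, is negligible and must have trace zero. For this sheaf and $\chi=1$, the right side of the formula is a nonzero multiple of $\prod_\alpha(a^e-\alpha)$, where $\alpha$ runs over the Frobenius eigenvalues on $H^1(S)$. Thus, for $k$-simple $S$, the formula defines Frobenius classes exactly when $a^e$ is one of these eigenvalues.
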